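\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{acor}[athm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\geo}{^{\mathrm{geo}}}
\newcommand{\Hur}{\mathrm{Hur}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\ur}{\underline{r}}
\newcommand{\uu}{\underline{u}}
\newcommand{\uw}{\underline{w}}
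\newcommand{\bW}{\overline{W}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fix}{Fix}

\title{Reflection quandles and Hurwitz spaces of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quandle, Hurwitz space, Hurwitz action, Coxeter group, reflection factorisation.}
\subjclass[2020]{20F55, 20F36, 20M05, 55R80.}

\begin{document}

\begin{abstract}
We prove that sequences of reflections in a Coxeter group $W$ are classified, up to the action of the braid group, by their product, the subgroup they generate and their conjugacy classes in this subgroup, if and only if every irreducible component of $W$ is finite or affine. For finite $W$ this settles a conjecture of Lewis. We also compute the enveloping group and the completion of the geodesic partially multiplicative quandle of every finite Coxeter group. Both results extend Bianchi's computation for symmetric groups, and both describe the connected components of Hurwitz spaces.
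\end{abstract}

\maketitle

\section{Introduction}
The goal of this article is to classify sequences of reflections in a Coxeter group up to the action of the braid group. Let $(W,S)$ be a Coxeter system with $S$ finite, and let $T$ be its set of reflections. A \emph{tuple} is a finite sequence $\ux=(t_1,\dots,t_m)$ in $T$. A \emph{standard move}, or Hurwitz move, replaces two consecutive entries $(t,u)$ by $(u,utu)$ or by $(tut,t)$. Tuples connected by standard moves are \emph{equivalent}, written $\ux\sim\uy$. Equivalent tuples have the following data in common:
\begin{itemize}
\item the product $\omega(\ux)=t_1\cdots t_m$;
\item the subgroup $\gen{\ux}\subseteq W$ generated by the entries;
\item the number of entries in each conjugacy class of $\gen{\ux}$.
\end{itemize}
We call two tuples \emph{similar} if they share these data.

Our starting point is Bianchi's theory of \emph{partially multiplicative quandles} (PMQs) \cite{Bia}. A PMQ $\mathcal Q$ is a pointed set with a conjugation and a compatible, partially defined product. Its \emph{completion} $\hat{\mathcal Q}$ is the monoid with generators $[a]$, for $a\in\mathcal Q$, and relations $[1]=1$, $[a][b]=[b][a^b]$, and $[a][b]=[ab]$ whenever $ab$ is defined. The group with this presentation is the \emph{enveloping group} $\cG(\mathcal Q)$. For augmented $\mathcal Q$, the components of the simplicial Hurwitz space $\Hur^\Delta(\mathcal Q)$ are in bijection with $\hat{\mathcal Q}$ \cite[Theorem 6.14]{Bia}. A Coxeter group gives rise to two augmented PMQs:
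\begin{itemize}
\item the set $\cT_W=T\sqcup\{1\}$ with trivial product, whose completion is the monoid of tuples up to equivalence;
\item the geodesic PMQ $W\geo$, which is the set $W$ with the product $ab$ defined when $N(ab)=N(a)+N(b)$; here $N$ is the word length with respect to $T$.
\end{itemize}
For $W=\fS_d$ the two completions agree. Bianchi computes this common completion and the group $\cG(\fS_d\geo)$ in \cite[Lemma 7.2 and Proposition 7.13]{Bia}. In general the two completions differ, and we treat both.

\subsection{Statement of results}
Our main result combines Theorems \ref{thm:finite}, \ref{thm:affine} and \ref{thm:failure}.

\begin{athm}\label{thm:A}
For a Coxeter system $(W,S)$ with $S$ finite, the following are equivalent:
\begin{enumerate}
\item any two similar tuples of reflections are equivalent;
\item every irreducible component of $W$ is finite or affine.
\end{enumerate}
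\end{athm}

There is no restriction on the product or on the length of the tuples. For finite $W$, statement (1) was conjectured by Lewis \cite[Section 5]{Lew}, \cite[Conjecture 1]{DL}. In terms of PMQs we obtain the following.

\begin{acor}
The elements of $\widehat{\cT_W}$, and hence the components of $\Hur^\Delta(\cT_W)$, are distinguished by the three data above if and only if every irreducible component of $W$ is finite or affine.
\end{acor}

The next theorem combines Propositions \ref{prop:envelope} and \ref{prop:completion}.

\begin{athm}\label{thm:C}
If $W\neq1$ is an irreducible Coxeter group, then $\cG(W\geo)$ is the subgroup of $\Z\times W$ formed by the pairs $(r,w)$ with $r\equiv N(w)\pmod 2$.

If $W$ is a finite Coxeter group, then $\widehat{W\geo}$ is the set of all sequences
\[
(g;P_1,\dots,P_h;r_1,\dots,r_h),
\]
where $P_1,\dots,P_h$ are the (unordered) irreducible components of a parabolic subgroup $P\subseteq W$ and $r_j$ is an integer attached to $P_j$, subject to the following conditions:
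\begin{enumerate}
\item $g=g_1\cdots g_h$ with $g_j\in P_j$;
\item $r_j\ge 2\rk(P_j)-N(g_j)$ for all $j$;
\item $r_j\equiv N(g_j)\pmod 2$ for all $j$.
\end{enumerate}
\end{athm}

For $W=\fS_d$, parabolic subgroups correspond to partitions of $\{1,\dots,d\}$, and Theorem \ref{thm:C} is Bianchi's result, with weight $0$ on one-element pieces.

\subsection{Outline of the article}
In Section \ref{sec:basic} we set up an induction on the length and deal with tuples whose product lies in a proper parabolic subgroup.

In Section \ref{sec:finite} we treat finite groups. The hardest case, in type $E_8$, reduces to the connectivity of the Farey graph modulo $5$ and $6$.

In Section \ref{sec:affine} we treat affine groups. We fix the linear parts of the entries and adjust their mirrors by dragging a pair of parallel reflections around the other entries.

In Section \ref{sec:failure} we give two similar, inequivalent tuples of length $5$, which can be placed in every remaining Coxeter group.

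In Section \ref{sec:geo} we prove Theorem \ref{thm:C}.

\subsection{A brief history of the problem}
For symmetric groups, statement (1) of Theorem \ref{thm:A} goes back to Clebsch and Hurwitz when the product is trivial, and to Kluitmann \cite{Klu} in general. Kanev \cite{Kan} treated Weyl groups and trivial product, and Berger \cite{Ber} treated finite dihedral groups. Lewis and Reiner \cite{LR} proved the statement in finite groups when the product is a Coxeter element, and Wegener and Yahiatene \cite{WY20} extended this to all Coxeter groups. Douvropoulos and Lewis \cite{DL}, building on \cite{BGRW}, allowed the product to be any parabolic quasi-Coxeter element of a finite group. The analogous statement for complex reflection groups is false \cite{LW}.

The closest earlier work is due to Wegener. In \cite{WegBD} he proves Lewis's conjecture in types $B$ and $D$, and reduces the types $E_6$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$ to a finite problem, which is left open. In \cite{WegA} he proves (1) for tuples of minimal length in type $\widetilde A_n$. In other affine types, tuples of minimal length were classified for parabolic quasi-Coxeter elements \cite{Weg20,WY23}.

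Our proof does not use \cite{WegBD} or \cite{WegA}, but it shares with them and with \cite{LW} the strategy of first normalising the image of a tuple in a finite quotient. Induction on the length by matching last entries is used in \cite{DL}. The results quoted in Theorem \ref{thm:quoted} were partly established by computer; we need no further machine computation.

\tableofcontents

\part{Tuples of reflections up to standard moves}

\section{Removable reflections and parabolic subgroups}\label{sec:basic}
We write $a^b=b^{-1}ab$, and we denote concatenation of tuples by commas. A tuple $\ux$ is \emph{generating} if $\gen{\ux}=W$. For $t\in T$ we put $z_t=(t,t)$. By \cite{Dye90}, the group $H=\gen{\ux}$ is a Coxeter group with reflection set $T\cap H$, and each of its reflections is $H$-conjugate to an entry of $\ux$.

\subsection{Basic moves}
The following lemma is well known; compare \cite[Lemma 2.5]{WY23}.

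\begin{lem}\label{lem:moves}
\begin{enumerate}
\item Any subsequence of a tuple can be moved, unchanged, to its beginning or to its end by standard moves.
\item We have $(\ux,z_v)\sim(z_v,\ux)$, and $(\ux,z_v)\sim(\ux,z_{v^h})$ for all $h\in\gen{\ux}$.
\end{enumerate}
\end{lem}
\begin{proof}
One of the two standard moves shifts an entry to the left without changing it, and the other does so to the right. This gives (1). For (2), note that $(t,z_v)\sim(z_v,t)\sim(t,z_{v^t})$, and apply this next to each entry $t$ of $\ux$.
\end{proof}

\begin{defn}
Let $\ux$ be generating. A reflection $u$ is \emph{removable} from $\ux$ if $\ux\sim(\ux',u)$ for some generating tuple $\ux'$. We denote by $\cR(\ux)$ the set of removable reflections.
\end{defn}

\begin{lem}\label{lem:removable}
Let $\ux$ be generating.
\begin{enumerate}
\item If $\ux\sim(\ux_0,z_v)$, then $v^h\in\cR(\ux)$ for all $h\in\gen{\ux_0}$.
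\item If $\ux'$ is a generating subsequence of a tuple equivalent to $\ux$, then $\cR(\ux')\subseteq\cR(\ux)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from Lemma \ref{lem:moves}(2). For (2), let $\ux'\sim(\ux'',u)$ with $\ux''$ generating. Then $\ux\sim(\ux'',u,\uw)\sim(\ux'',\uw^u,u)$ for some tuple $\uw$.
\end{proof}

\subsection{The inductive setting}
We prove that (2) implies (1) in Theorem \ref{thm:A} by induction on the length $m$ of the tuples. We do this first for all finite groups, and then for all groups with finite or affine components. Both classes are closed under passing to reflection subgroups, so we may replace $W$ by the group generated by the tuples. Entries in different irreducible components commute, and can be sorted by standard moves. It is therefore enough to consider the following situation.

\begin{nota}\label{nota:setting}
The group $W$ is irreducible, finite or affine. The tuples $\ux$ and $\uy$ are similar and generating, of length $m$ and with product $g$. Similar tuples of length less than $m$ are known to be equivalent.
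\end{nota}

\begin{lem}\label{lem:meet}
In this situation, if $\cR(\ux)\cap\cR(\uy)\ne\emptyset$, then $\ux\sim\uy$.
\end{lem}
\begin{proof}
If $\ux\sim(\ux',u)$ and $\uy\sim(\uy',u)$ with $\ux'$ and $\uy'$ generating, then $\ux'$ and $\uy'$ are similar, and hence equivalent.
\end{proof}

\subsection{Products lying in a parabolic subgroup}
For $J\subseteq S$ let $W_J=\gen{J}$. The proof of the next lemma is the Bruhat graph argument of \cite{BDSW,WY20}.

\begin{lem}\label{lem:bruhat}
If $\omega(\ux)\in W_J$, then $\ux\sim(\ux_0,z_{v_1},\dots,z_{v_j})$ for some $j\ge0$ and some tuple $\ux_0$ with entries in $W_J$.
\end{lem}
\begin{proof}
By induction we may assume that no tuple equivalent to $\ux$ has two equal consecutive entries. Let $\ell$ be the length with respect to $S$, put $w_i=t_1\cdots t_i$, and choose $\ux$ in its class so that $\sum_i\ell(w_i)$ is minimal.

Suppose that $\ell(w_{i-1})<\ell(w_i)>\ell(w_{i+1})$, and let $D=\gen{t_i,t_{i+1}}$. By \cite[Theorem 1.4]{Dye91}, the directed Bruhat graph of $W$ restricted to the coset $w_iD$ is isomorphic to that of the dihedral group $D$. As $w_{i-1}\ne w_{i+1}$, the vertex $w_i$ corresponds to an element of $D$ of length at least $2$. So $w_iD$ contains an element of the same parity as $w_i$ and of smaller length. Standard moves in positions $i,i+1$ can turn $t_i$ into any reflection of $D$. They can therefore turn $w_i$ into this element, contradicting minimality.

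Hence $1=w_0<w_1<\dots<w_m$ in the Bruhat order, and all $w_i$ lie in $W_J$.
\end{proof}

\begin{prop}\label{prop:parabolic}
Let $W$ be an irreducible finite or affine Weyl group, let $J\subsetneq S$, and let $\ux$ be a generating tuple with $\omega(\ux)\in W_J$. Then
\[
\ux\sim(\ux_0,z_{s_1},\dots,z_{s_j}),\qquad\text{where }\gen{\ux_0}=W_J\text{ and }\{s_1,\dots,s_j\}=S\setminus J.
\]
\end{prop}
\begin{proof}
Let $W$ act on its Euclidean space, and let $p$ be a point of the closed fundamental chamber with stabiliser $W_J$. For $t\in T$ let $\alpha_t$ be the signed distance from the mirror of $t$, taken positive on the chamber. Write $(\alpha_t,\alpha_u)$ for the inner product of the gradients.

Among the tuples provided by Lemma \ref{lem:bruhat}, with all pairs from $W_J$ absorbed into $\ux_0$, choose one for which $\sum_i\alpha_{v_i}(p)$ is minimal. This is possible because the family of mirrors is locally finite. Let $H=\gen{\ux_0}$, and let $S_H$ be its simple system determined by the chamber. Conjugating $v_i$ by $H$ does not change $\alpha_{v_i}(p)$. By Lemma \ref{lem:moves}(2) we may thus assume that $(\alpha_{v_i},\alpha_s)\le0$ for all $i$ and all $s\in S_H$.

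Let $v\ne v'$ be two of the $v_i$, with $0<\alpha_v(p)\le\alpha_{v'}(p)$. If $(\alpha_v,\alpha_{v'})>0$, then the mirror of $vv'v$ has distance
\[
|\alpha_{v'}(p)-2(\alpha_v,\alpha_{v'})\alpha_v(p)|<\alpha_{v'}(p)
\]
from $p$. Replacing $z_{v'}$ by $z_{vv'v}$ then contradicts minimality.

Hence the positive roots of the elements of $S_H\cup\{v_1,\dots,v_j\}$ form pairwise non-acute angles. In a Weyl group such an angle equals $\pi-\pi/k$ with $k\in\{2,3,4,6,\infty\}$. By \cite[Theorem 4.4]{Dye90} these reflections form the simple system of the group they generate, which is $W$. So $S_H=J$ and $\{v_1,\dots,v_j\}=S\setminus J$.
\end{proof}

\begin{cor}\label{cor:parabolic}
In the situation of Notation \ref{nota:setting}, suppose that $W$ is a finite or affine Weyl group and that $g$ lies in a proper parabolic subgroup. Then $\ux\sim\uy$.
\end{cor}
\begin{proof}
After conjugating both tuples we have $g\in W_J$ with $J\subsetneq S$. Then $S\setminus J\subseteq\cR(\ux)\cap\cR(\uy)$.
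\end{proof}

\section{Finite Coxeter groups}\label{sec:finite}
In this section we prove Lewis's conjecture.

\begin{thm}\label{thm:finite}
In a finite Coxeter group, similar tuples are equivalent.
\end{thm}

\subsection{Some known results}
A tuple $\ux$ is \emph{reduced} if its length is $N(\omega(\ux))$. In a finite group, Carter's lemma \cite[Lemmas 2 and 3]{Car} says that $N(w)$ is the codimension of the fixed space $\Fix(w)$, and that a tuple is reduced if and only if its roots are linearly independent. We shall also use the following.

\begin{thm}\label{thm:quoted}
Let $W$ be a finite Coxeter group of rank $n$.
\begin{enumerate}
\item[(a)] \cite[Corollary 1.4]{LR} Every tuple is equivalent to one of the form $(\ur,z_{v_1},\dots,z_{v_j})$ with $\ur$ reduced.
\item[(b)] \cite[Lemma 13]{DL} If $W$ is a Weyl group or has type $H_3$ or $H_4$, then every generating set of reflections contains a generating subset of size $n$.
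\item[(c)] \cite[Lemma 6.4]{WY23} A generating set of $n$ reflections meets each conjugacy class in as many elements as $S$ does.
\item[(d)] \cite{BGRW}, \cite[Section 2 and Theorem 18]{DL} Let $(t_1,\dots,t_n)$ be generating and let $k\le n$. Then $\gen{t_1,\dots,t_k}$ is parabolic, and similar tuples with product $t_1\cdots t_k$ are equivalent.
\item[(e)] \cite{Ber} If $W$ is dihedral, then similar tuples are equivalent.
\end{enumerate}
\end{thm}

We adopt Notation \ref{nota:setting}, with $W$ finite of rank $n$. The case $n=1$ is trivial, so by (d) and (e) we may assume $n\ge3$ and $m>n$. In each remaining type we show that $\cR(\ux)$ meets $\cR(\uy)$, unless Corollary \ref{cor:parabolic} already applies.

\subsection{Types $B_n$, $F_4$, $H_3$ and $H_4$}
For a parabolic subgroup $P$ of rank $n-1$, let
\[
E(P)=\{u\in T\mid \gen{P,u}=W\}.
\]
By Theorem \ref{thm:quoted}(c) this set lies in a single conjugacy class. If $P=W_{S\setminus\{s\}}$, it contains all $P$-conjugates of $s$. Since $m>n$, some conjugacy class $\cC$ contains more entries of $\ux$ than elements of $S$. The same is then true for $\uy$.

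\begin{lem}
There is a parabolic subgroup $P$ of rank $n-1$ with $E(P)\subseteq\cC\cap\cR(\ux)$.
\end{lem}
\begin{proof}
We use the parts of Theorem \ref{thm:quoted}. By (b) and (c), $\ux$ has a subsequence $\ux'$ consisting of $n$ entries that generate $W$ and one further entry from $\cC$. By (a), $\ux'\sim(\ur,z_v)$ with $\ur$ of length $n-1$. The tuple $(\ur,v)$ is generating, so $v\in\cC$ by (c), and $P=\gen{\ur}$ is parabolic by (d). For $u\in E(P)$ the tuple $(\ur,z_u)$ is similar to $(\ur,z_v)$, and hence equivalent to it by (d). Thus $u\in\cR(\ux')\subseteq\cR(\ux)$.
\end{proof}

It remains to show that two sets $E(P)$ and $E(P')$ contained in the same class $\cC$ always intersect.

\emph{Type $B_n$.} If $\cC$ is the class of sign changes, then $E(P)=\cC$. Otherwise there is a partition of $\{1,\dots,n\}$ into two non-empty parts such that $E(P)$ contains the reflections in all roots $e_i\pm e_j$ with $i,j$ in different parts. For any two such partitions, some pair $\{i,j\}$ is separated by both.

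\emph{Type $F_4$.} By the symmetry of the Coxeter diagram we may assume that $\cC$ consists of the reflections in short roots. These split into three \emph{frames} of four commuting reflections, and $W$ permutes the frames. Take the simple roots $e_2-e_3$, $e_3-e_4$, $e_4$ and $\gamma=\frac12(1,-1,-1,-1)$.

If $P$ omits $\gamma$, then the $P$-orbit of $\gamma$ consists of the roots $\frac12(1,\pm1,\pm1,\pm1)$, which give two whole frames. If $P$ omits $e_4$, then the $P$-orbit of $e_4$ contains $e_2,e_3,e_4$ and their images under $s_\gamma$. In both cases $E(P)$ contains at least three elements from each of two frames. Any two sets with this property intersect.

\emph{Types $H_3$ and $H_4$.} We show that $E(P)$ contains more than half of $T$. A reflection outside $E(P)$ lies in $P$ or in a proper reflection subgroup of rank $n$ containing $P$. The reflection subgroups and their numbers are listed in \cite[Tables 8 and 9]{DPR}.

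In type $H_3$ the only proper ones of rank $3$ have type $A_1^3$. So at most $5$ of the $15$ reflections lie outside $E(P)$.

In type $H_4$ the proper ones of rank $4$ have type $A_1^4$, which contains no $P$, or one of the types heading the columns below. The rows are the types of $P$. In brackets we give the number of subgroups of each type, and these form a single conjugacy class. An entry counts the subgroups of the row type inside one subgroup of the column type.
\[
\begin{array}{l|ccccc}
 & H_3A_1\,(60) & D_4\,(25) & A_4\,(60) & I_2(5)^2\,(36) & A_2^2\,(100)\\ \hline
H_3\,(60) & 1&0&0&0&0\\
A_3\,(300) & 0&12&5&0&0\\
A_2A_1\,(600) & 10&0&10&0&6\\
I_2(5)A_1\,(360) & 6&0&0&10&0
\end{array}
\]
By double counting, $P$ lies in exactly one subgroup of each type with a non-zero entry. The column types contain $16,12,10,10,6$ reflections respectively. In the four rows, the number of reflections outside $E(P)$ is therefore at most
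\[
16,\qquad 6+6+4,\qquad 4+12+6+2,\qquad 6+10+4.
\]
Each of these is less than half of $|T|=60$.

\subsection{Simply laced types}
Let $W$ have type $A$, $D$ or $E$, with root lattice $Q$ and roots of squared length $2$. We say that a root lies in $\cR(\ux)$ if its reflection does. For a reflection subgroup $H$, let $Q_H$ be the span of its roots. The only roots in $Q_H$ are those of $H$.

\begin{lem}\label{lem:coset}
Let $\ux\sim(\ux_0,z_{s_\gamma})$, where $H=\gen{\ux_0}$ has rank $n$, and let $k=[Q:Q_H]$.
\begin{enumerate}
\item The group $Q/Q_H$ is generated by $\gamma$, and every root congruent to $\pm\gamma$ modulo $Q_H$ lies in $\cR(\ux)$.
\item We have $k\le6$. If $k\ge5$, then $W$ has type $E_8$, and $H$ has type $A_4^2$ if $k=5$ and type $A_5A_2A_1$ if $k=6$. In these cases $\gamma$ projects, on a component of type $A_{k-1}$, to an $H$-conjugate of the fundamental weight of an end node.
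\end{enumerate}
\end{lem}
\begin{proof}
The case $H=W$ is clear from Lemma \ref{lem:removable}(1), so let $H\ne W$. Then $\gamma\notin Q_H$, and $Q=Q_H+\Z\gamma$ because $\ux$ is generating. A root outside $Q_H$ has inner product $0$ or $\pm1$ with each root of $H$. Its dominant $H$-conjugate is thus minuscule or zero on each component of $H$. A coset of $Q_H$ in its dual lattice contains only one such weight. So congruent roots outside $Q_H$ are $H$-conjugate, and (1) follows.

Part (2) is the argument of Borel and de Siebenthal. Take $\gamma$ antidominant for $H$. Together with the simple roots of $H$, it forms a connected, linearly dependent family with non-acute angles, that is, an extended Dynkin diagram. Deleting a node with mark $1$ leaves a basis of $Q$. So this is the extended diagram of $W$, and $k$ is the mark of $\gamma$. The claims can be read off from the diagrams.
\end{proof}

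By Corollary \ref{cor:parabolic} we may assume that $\Fix(g)=0$. By Theorem \ref{thm:quoted}(a),
\[
\ux\sim(\ur,z_{v_1},\dots,z_{v_j}),
\]
where $\ur$ is reduced of length $n$ and $j\ge1$. Apply Lemma \ref{lem:coset} to the last pair, so that $H=\gen{\ur,v_1,\dots,v_{j-1}}$.

If $k\ge5$, then $H$ is a product of symmetric groups. It has no proper reflection subgroup of full rank, so $H=\gen{\ur}$. If moreover $j\ge2$, then exchanging $z_{v_1}$ and $z_{v_j}$ makes $k=1$. If $j=1$, we use Coxeter's formula, by which $\det(1-g)$ is the Gram determinant of the roots of $\ur$. In type $E_8$ it reads
\begin{equation}\label{eq:det}
\det(1-g)=[Q:Q_{\gen{\ur}}]^2.
\end{equation}
We can therefore arrange $k\le4$ for both $\ux$ and $\uy$, except when
\begin{equation}\label{eq:exception}
W\text{ has type }E_8,\qquad m=10,\qquad \det(1-g)=k^2\text{ with }k\in\{5,6\}.
\end{equation}

Suppose that $k\le4$. Then $\pm\gamma$ are the only generators of $Q/Q_H$, and the non-generators lie in a proper subgroup if $k>1$. By Lemma \ref{lem:coset}(1), $\cR(\ux)$ contains all roots outside some proper sublattice $L\subset Q$. Likewise $\cR(\uy)$ contains all roots outside a proper sublattice $L'$.

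The set of roots outside $L$ is stable under the reflections in roots of $L$. The reflections in this set therefore generate a normal subgroup of $W$, which must be $W$. So the roots outside $L$ span $Q$, and one of them lies outside $L'$. This root lies in $\cR(\ux)\cap\cR(\uy)$.

\subsection{The two remaining cases in type $E_8$}
Assume \eqref{eq:exception}. Put
\[
\cA=Q/(1-g)Q,\qquad f(\alpha,\beta)=\big((1-g)^{-1}\alpha,\beta\big).
\]
We have $f(\alpha,\beta)+f(\beta,\alpha)=(\alpha,\beta)$, and $Q$ is even and unimodular. So $f$ induces a non-degenerate alternating pairing $\cA\times\cA\to\mathbb Q/\Z$. Since $|\cA|=k^2$ and $k$ is squarefree, we can identify $\cA$ with $(\Z/k)^2$ in such a way that $kf$ is the determinant.

\begin{lem}\label{lem:farey}
Let $\beta$ be a root in $\cR(\ux)$. Then $\beta$ has order $k$ in $\cA$. Every class $\delta\in\cA$ with $f(\beta,\delta)\equiv\pm1/k$ contains a root, and all roots in such a class lie in $\cR(\ux)$.
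\end{lem}
\begin{proof}
Write $\ux\sim(\ux',s_\beta)$ with $\ux'$ generating, of length $9$. The fixed space of $\omega(\ux')=gs_\beta$ is the line spanned by $p=(1-g)^{-1}\beta-\beta$, and $(p,\beta)=-1$. By Proposition \ref{prop:parabolic}, $\ux'\sim(\ur,z_{s_\gamma})$, where $\ur$ has length $7$ and generates the stabiliser of $p$, and $Q=Q_{\gen{\ur}}\oplus\Z\gamma$. Hence
\[
\ux\sim(\ur,s_\beta,z_{s_\gamma}).
\]
Let $H=\gen{\ur,s_\beta}$. By \eqref{eq:det} we have $[Q:Q_H]=k$, so $\beta\equiv\pm k\gamma$ modulo $Q_{\gen{\ur}}$. We may choose the sign of $\gamma$ so that $(p,\gamma)=1/k$. As $f(\beta,-)\equiv(p,-)$ modulo $\Z$, the map $f(\beta,-)$ identifies $Q/Q_H$ with $\frac1k\Z/\Z$ and sends $\gamma$ to $1/k$. Thus $\beta$ has order $k$, and the last claim follows from Lemma \ref{lem:coset}(1).

There are $k$ classes $\delta$ with $f(\beta,\delta)\equiv1/k$, and we must find a root in each. Consider the component of type $A_{k-1}$ given by Lemma \ref{lem:coset}(2). The element $g$ acts on it as a product of $k-1$ transpositions generating $\fS_k$, that is, as a $k$-cycle. So we can write its roots as $\epsilon_i-\epsilon_j$ with $i,j\in\Z/k$, where $\sum_i\epsilon_i=0$, $g\epsilon_i=\epsilon_{i+1}$, and $\gamma$ projects to $\pm\epsilon_0$.

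The $k$ vectors $\gamma\pm(\epsilon_i-\epsilon_0)$ are $H$-conjugates of $\gamma$. Since $g$ acts trivially on $\cA$, their classes are $\gamma\pm i\eta$, where $\eta=\epsilon_1-\epsilon_0$. Now $(1-g)^{-1}\eta=-\epsilon_0$, so $f(\eta,\gamma)=\mp(1-1/k)$. Hence $\eta$ has order $k$, and the $k$ classes are distinct.
\end{proof}

Consider the graph whose vertices are the elements of order $k$ in $(\Z/k)^2$, two of them being adjacent if their determinant is $\pm1$. It is connected, because $\mathrm{SL}_2(\Z/k)$ is generated by elementary matrices. The set $\cR(\ux)$ is not empty, so by Lemma \ref{lem:farey} it consists of all roots having order $k$ in $\cA$. The same holds for $\cR(\uy)$. This completes the proof of Theorem \ref{thm:finite}.

\section{Affine Coxeter groups}\label{sec:affine}
In this section we deduce the affine case from the finite one.

\begin{thm}\label{thm:affine}
In a Coxeter group whose irreducible components are finite or affine, similar tuples are equivalent.
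\end{thm}

\subsection{Notation and two lemmas}
We adopt Notation \ref{nota:setting}, with $W=Q^\vee\rtimes\bW$. Here $\bW$ is the Weyl group of an irreducible reduced root system of rank $n$, and $Q^\vee$ is the coroot lattice. Roots are regarded as linear forms. A bar denotes the linear part, $\tau_\mu$ is the translation by $\mu$, and $s_{\alpha,j}=\tau_{j\alpha^\vee}s_\alpha$ is the reflection in the hyperplane $\{\alpha=j\}$. Thus
\[
\tau_\mu s_{\alpha,j}\tau_\mu^{-1}=s_{\alpha,j+\alpha(\mu)},\qquad s_{\alpha,j}s_{\alpha,j'}=\tau_{(j-j')\alpha^\vee}.
\]
Let $\varrho\in\{1,2,3\}$ be the ratio between the squared lengths of long and short roots. If $\varrho=1$, all roots count as long.

\begin{lem}\label{lem:roots}
\begin{enumerate}
\item The reflections $s_{\alpha,j}$ and $s_{\alpha,j'}$ are conjugate in $W$ if and only if $j-j'$ lies in $\alpha(Q^\vee)$, which is $\Z$ or $2\Z$.
\item The orbit $\bW\alpha^\vee$ spans $Q^\vee$ if $\alpha$ is long. If $\alpha$ is short, it spans a proper sublattice containing $\varrho Q^\vee$.
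\item Let $\beta$ be a simple root, let $P\subset\bW$ be generated by the other simple reflections, and let $\alpha$ be a root of $P$. The integers $\alpha(h\beta^\vee)$, for $h\in P$, generate $\varrho\Z$ if $\alpha$ is long and $\beta$ is short, and $\Z$ otherwise. The same statement holds for the integers $\beta(h\alpha^\vee)$, with the roles of $\alpha$ and $\beta$ exchanged.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (1) and (2) are standard. For (3), the orbit $P\alpha$ spans a component of the root system of $P$, and $\beta$ is not orthogonal to this component, because the Dynkin diagram is connected. Also $\beta$ is proportional to no element of $P\alpha$. The claim follows from the possible values of Cartan integers.
\end{proof}

\begin{lem}\label{lem:primitive}
Let $L\subseteq\Z^q$ be a subgroup of rank different from $1$, and let $X$ be a coset of $L$. Let $\Pi$ be a set of primes such that $X\not\subseteq p\Z^q$ for all $p\in\Pi$. Then some element of $X$ lies outside $p\Z^q$ for all $p\in\Pi$.
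\end{lem}
\begin{proof}
The case $L=0$ is clear. Otherwise choose coordinates in which $L=\bigoplus_i b_i\Z$, with $b_1,b_2\ne0$ and $b_1$ dividing every $b_i$. If $p\in\Pi$ divides $b_1$, then no element of $X$ lies in $p\Z^q$. Choose the second coordinate to be non-zero. It has finitely many prime divisors not dividing $b_1$, and by the Chinese remainder theorem the first coordinate can be chosen prime to all of them.
\end{proof}

\subsection{Normalising the linear parts}
If $g$ has a fixed point, Corollary \ref{cor:parabolic} applies. So assume that $g=\tau_\mu\bar g$ has none, that is, $\mu$ is not in the image of $1-\bar g$. After conjugating by an element of $\bW$, this image is spanned by a set of simple coroots. Choose a simple root $\beta$ outside this set such that the coefficient $c$ of $\beta^\vee$ in $\mu$ is non-zero. Let $P\subset\bW$ be generated by the simple reflections other than $s_\beta$; then $\bar g\in P$. We put $v_a=s_{\beta,a}$ for $a\in\Z$.

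The linear parts of $\ux$ and $\uy$ form similar tuples in $\bW$. Standard moves commute with taking linear parts. By Theorem \ref{thm:finite} and Proposition \ref{prop:parabolic}, we may assume that $\ux$ and $\uy$ have the same linear part
\[
(\uu,z_{s_\beta},\dots,z_{s_\beta}),\qquad\gen{\uu}=P,
\]
with $e\ge1$ copies of $z_{s_\beta}$. If $s_\beta$ is conjugate to a reflection of $P$, then Lemma \ref{lem:moves}(2) lets us absorb all but one of these copies into $\uu$. We may therefore assume one of the following:
\begin{itemize}
\item $e\ge2$, and $s_\beta$ is not conjugate in $\bW$ to a reflection of $P$;
\item $e=1$.
\end{itemize}
Any tuple with this linear part and with product $g$ has the form
\begin{equation}\label{eq:shape}
(\ux_0,v_{a_1},\dots,v_{a_{2e}}),\qquad a_1-a_2+\dots-a_{2e}=c.
\end{equation}
The equality follows by comparing translation parts modulo the coroots of $P$.

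\subsection{The case $e\ge2$}
The two standard moves $(t,u)\mapsto(u,utu)$ on a triple $(v_a,v_b,v_{b'})$ change the pair of differences $(i,j)=(b-a,b'-b)$ into $(i,j-i)$ and $(i+j,j)$. By Euclid's algorithm, which is also the main tool in \cite{Ber}, the triple is equivalent to one ending in a pair $z_{v_{b''}}$. If $a,b,b'$ have the same parity, then $b''$ has this parity too.

Let $\cI(\ux)=\{a\in\Z\mid v_a\in\cR(\ux)\}$. We have just seen that this set is not empty.

\begin{lem}\label{lem:step}
If $a\in\cI(\ux)$, then $a+c+1$ and $a+c-1$ lie in $\cI(\ux)$.
\end{lem}
\begin{proof}
Let $\ux\sim(\ux',v_a)$ with $\ux'$ generating. By Theorem \ref{thm:finite} we may assume that $(\ux',v_a)$ has the form \eqref{eq:shape}. Euclid's algorithm then gives
\[
\ux'\sim(\ux_0,v_{a+c},z_{v_{b_1}},\dots,z_{v_{b_{e-1}}}).
\]
The reflections $v_{a+c\pm1}$ are conjugate to each other, and we claim that some $v_{b_i}$ is conjugate to them. This is clear if $v_0$ and $v_1$ are conjugate. Otherwise their class contains neither $v_{a+c}$ nor an entry of $\ux_0$, while it must contain an entry of the generating tuple $\ux'$.

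Replace this pair $z_{v_{b_i}}$ by $z_{v_{a+c\pm1}}$. The new tuple is generating, since $v_{a+c}$ and $v_{a+c\pm1}$ generate all $v_b$. It is similar to $\ux'$, and hence equivalent to it by induction. By Lemma \ref{lem:removable}, $v_{a+c\pm1}\in\cR(\ux')\subseteq\cR(\ux)$.
\end{proof}

\begin{lem}\label{lem:parity}
There are $a\in\cI(\ux)$ and $a'\in\cI(\uy)$ of the same parity.
\end{lem}
\begin{proof}
If $c$ is even, then $\cI(\ux)$ contains both parities, by Lemma \ref{lem:step}. So let $c$ be odd.

Suppose that $v_0$ and $v_1$ are not conjugate. The numbers of even and of odd $a_i$ in \eqref{eq:shape} count the entries in two conjugacy classes, so they are the same for $\ux$ and $\uy$. Both numbers are odd and their sum is at least $4$, so one of them is at least $3$. Apply Euclid's algorithm to three entries of that parity.

Suppose now that $v_0$ and $v_1$ are conjugate, so that $\beta(Q^\vee)=\Z$. Write $\ux\sim(\ux_0,\uw,z_{v_a})$, where $\uw$ is a non-empty tuple of reflections $v_b$ with product $\tau_{c\beta^\vee}$. The group $H=\gen{\ux_0,\uw}$ surjects onto $\bW$, so its lattice of translations $\Lambda$ is $\bW$-invariant. It also contains $c\beta^\vee$. Since $W=\gen{H,v_a}$ and $H$ contains some $v_b$, the lattice $Q^\vee$ is spanned by $\Lambda$ and $\bW\beta^\vee$. Hence $cQ^\vee\subseteq\Lambda$ and $c\in\beta(\Lambda)$. So $v_{a+c}$ is $H$-conjugate to $v_a$, and $\cI(\ux)$ contains both $a$ and $a+c$.
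\end{proof}

Take $a,a'$ as in Lemma \ref{lem:parity}. By Lemma \ref{lem:step}, for each $M\ge0$ the set $\cI(\ux)$ contains all integers $a+Mc+j$ with $|j|\le M$ and $j\equiv M\pmod2$. The same holds for $\cI(\uy)$, with $a'$ in place of $a$. For large $M$ these sets meet, and Lemma \ref{lem:meet} gives $\ux\sim\uy$.

\subsection{The case $e=1$: coordinates}
Write $\uu=(s_{\alpha_1},\dots,s_{\alpha_l})$ and $q=l-n+1$. By Theorem \ref{thm:quoted}(b) and Lemma \ref{lem:moves}(1), we may assume that the last $n-1$ entries of $\uu$ generate $P$. Then $\alpha_{q+1},\dots,\alpha_l$ form a basis of the root lattice of $P$, and their coroots form a basis of its coroot lattice.

The tuples \eqref{eq:shape} are now
\[
(t_1,\dots,t_l,v_{a+c},v_a),\qquad t_i=s_{\alpha_i,k_i},\qquad t_1\cdots t_l=g\tau_{-c\beta^\vee}.
\]
The last equation prescribes the vector $\sum_i k_i\,s_{\alpha_1}\cdots s_{\alpha_{i-1}}(\alpha_i^\vee)$. It expresses $k_{q+1},\dots,k_l$ as affine functions, with integer coefficients, of an arbitrary $k=(k_1,\dots,k_q)\in\Z^q$. We denote the resulting tuple by $\ux(k,a)$. Both $\ux$ and $\uy$ have this form.

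For $i\le q$ write $\alpha_i=\sum_{j>q}n_{ij}\alpha_j$, and put $d_i=k_i-\sum_{j>q}n_{ij}k_j$. This defines an affine map $d\colon\Z^q\to\Z^q$, whose linear part we denote by $B$.

\begin{lem}\label{lem:even}
The rank of $B$ is even.
\end{lem}
\begin{proof}
Let $V_P$ be the real span of the coroots of $P$. An element of the real kernel of $B$ is a variation of $(k_1,\dots,k_l)$ which preserves the product $t_1\cdots t_l$ and has the form $(\alpha_i(\nu))_i$ with $\nu\in V_P$. Such a variation conjugates all $t_i$ by $\tau_\nu$, so it preserves the product exactly when $\bar g\nu=\nu$. The kernel is thus isomorphic to $V_P\cap\Fix(\bar g)$. Since $\det\bar g=(-1)^l$, its dimension is congruent to $n-1-l=-q$ modulo $2$.
\end{proof}

The reflections $t_{q+1},\dots,t_l,v_{a+c}$ fix a point $o$ and generate a copy of $\bW$. For $i\le q$, the reflection $t_i$ is the product of $\tau_{d_i\alpha_i^\vee}$ and the parallel reflection fixing $o$, and the latter lies in $\gen{t_{q+1},\dots,t_l}$. This has two consequences:
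\begin{itemize}
\item $\gen{t_1,\dots,t_l}$ contains the translations by $d_i\,h\alpha_i^\vee$ for all $i\le q$ and $h\in P$;
\item the lattice of translations of $\gen{t_1,\dots,t_l,v_{a+c}}$ is the span $\Lambda(k)$ of the vectors $d_i\,w\alpha_i^\vee$, for $i\le q$ and $w\in\bW$.
\end{itemize}

For a prime $p$, call $k$ \emph{$p$-generating} if some $d_i$ is prime to $p$, where we require $\alpha_i$ to be long if $p=\varrho$. By Lemma \ref{lem:roots}(2) this means that $\Lambda(k)$ has finite index prime to $p$ in $Q^\vee$. Put
\[
C=c\ \text{ if $\beta$ is long},\qquad C=\varrho c\ \text{ if $\beta$ is short}.
\]
If $\ux(k,a)$ is generating, then $Q^\vee$ is spanned by $\Lambda(k)$ and $c\bW\beta^\vee$. By Lemma \ref{lem:roots}(2),
\begin{equation}\label{eq:pgen}
k\text{ is $p$-generating for every prime $p$ dividing }C.
\end{equation}

\subsection{The case $e=1$: dragging the last pair}
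\begin{lem}\label{lem:drag}
\begin{enumerate}
\item If $\ux(k,a)$ is generating, then it is equivalent to $\ux(k',0)$ for some $k'$.
\item If $k\equiv k'\pmod{C^2}$, then $\ux(k,0)\sim\ux(k',0)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $i\le l$ put $w_i=t_{i+1}\cdots t_l$, $\hat t_i=t_i^{w_i}$ and $\hat\alpha_i=\bar w_i^{-1}\alpha_i$. The $\hat t_i$ generate $\gen{t_1,\dots,t_l}$, and the linear parts of those with $i>q$ generate $P$.

Let $\uw$ be a pair of reflections with product $\tau_\lambda$, placed after $t_l$. We move it as follows.
\begin{itemize}
\item Move $\uw$ to the left past $t_l,\dots,t_i$, leaving these entries unchanged.
\item Move it to the right past $t_i$, leaving the pair unchanged.
\item Move it to the right past $t_{i+1},\dots,t_l$, leaving these entries unchanged.
\end{itemize}
The outcome, which we call the \emph{$i$th drag}, is
\[
(t_1,\dots,t_i,\dots,t_l,\uw)\sim(t_1,\dots,s_{\alpha_i,\,k_i-\hat\alpha_i(\lambda)},\dots,t_l,\uw^{\hat t_i}).
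\]

We start from $\uw=(v_{a+c},v_a)$, so throughout a sequence of drags we have $\lambda\in cQ^\vee$. The $t_i$ and $\hat t_i$ are therefore constant in the quotient group $W/cQ^\vee$. In this quotient $v_a$ remembers $a$ modulo $c$. Note also that a standard move inside $\uw$ changes $a$ by $\pm c$.

(1) Let $\tau_\nu\in\gen{t_1,\dots,t_l}$. A suitable sequence of drags conjugates $\uw$ by a translation congruent to $\tau_\nu$ modulo $cQ^\vee$. So $a$ can be changed, modulo $c$, by any element of the subgroup of $\Z$ generated by the numbers $d_i\beta(h\alpha_i^\vee)$. By \eqref{eq:pgen} and Lemma \ref{lem:roots}(3), no prime divisor of $c$ divides all of these numbers. We can thus reach $a\equiv0\pmod c$, and then $a=0$.

(2) Fix $i\le q$ and $h\in P$. Use drags of index greater than $q$ to reach $\lambda=ch\beta^\vee$, and perform the $i$th drag. Then use drags of index greater than $q$ so that, in total, $\uw$ has been conjugated by a translation. This changes $k_i$ by $-c\,\hat\alpha_i(h\beta^\vee)$ and fixes the other coordinates of $k$.

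The procedure also changes $a$, by an amount whose residue modulo $c$ is the same at each repetition. After $|c|$ repetitions we can therefore restore $a=0$. Hence $k_i$ alone can be changed by $\pm c^2\hat\alpha_i(h\beta^\vee)$. By Lemma \ref{lem:roots}(3), these numbers generate a subgroup of $\Z$ containing $C^2$.
\end{proof}

\subsection{The case $e=1$: conclusion}
By Lemma \ref{lem:drag}(1) we may assume that $\ux=\ux(k,0)$ and $\uy=\ux(k',0)$. If $C=\pm1$, we are done by Lemma \ref{lem:drag}(2). Otherwise \eqref{eq:pgen} shows that $\Lambda=\Lambda(k)$ has finite index $I$ in $Q^\vee$, and that $I$ is prime to $C$. Let $M$ be the product of $I^2$ and of those prime divisors of $2\varrho$ that do not divide $C$. Then $M$ is prime to $C$.

Consider the vectors $k''\in\Z^q$ with
\[
k''\equiv k'\pmod{C^2},\qquad k''\equiv k\pmod M.
\]
Their images under $d$ form a coset $X$ of $C^2M\cdot B\Z^q$. For a prime $p\nmid CM$, this coset contains a vector congruent to $d(k)$ modulo $p$, and $d(k)\notin p\Z^q$ because $p\nmid I$. By Lemmas \ref{lem:even} and \ref{lem:primitive}, we can choose $k''$ such that $d(k'')\notin p\Z^q$ for all primes $p\nmid CM$. By Lemma \ref{lem:drag}(2), $\uy\sim\ux(k'',0)$.

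Let $\ux'$ and $\uy'$ be obtained from $\ux(k,0)$ and $\ux(k'',0)$ by deleting the last entry $v_0$. They have the same product. We show that they are similar; the induction hypothesis then gives $\ux'\sim\uy'$, and hence $\ux\sim\uy$.

\emph{The generated subgroups agree.} We compare $\Lambda(k'')$ and $\Lambda$ after localising at a prime $p$.
\begin{itemize}
\item If $p\mid C$, then $k$ and $k''$ are $p$-generating, by \eqref{eq:pgen}. So both lattices localise to $Q^\vee_{(p)}$.
\item If $p\nmid CM$, then $p\ne\varrho$, and again $k$ and $k''$ are $p$-generating.
\item If $p\mid M$, then the generators of the two lattices agree modulo $MQ^\vee_{(p)}\subseteq p\Lambda_{(p)}$. The localisations are equal by Nakayama's lemma.
\end{itemize}
So $\Lambda(k'')=\Lambda$. Corresponding entries of $\ux'$ and $\uy'$ differ by translations in $MQ^\vee\subseteq\Lambda$. Hence the two tuples generate the same group $G$.

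\emph{The conjugacy classes agree.} Suppose that $C$ is odd. Then $2I$ divides $M$, so corresponding entries have the form $s_{\alpha,j}$ and $s_{\alpha,j'}$ with $j\equiv j'\pmod{2I}$. They are conjugate under a translation in $\Z I\alpha^\vee\subseteq G$.

Suppose that $C$ is even, so that $I$ is odd. The tuples $\ux'$ and $\uy'$ have the same number of entries in each conjugacy class of $W$. It suffices to show that two reflections of $G$ which are conjugate in $W$ are conjugate in $G$. As $G$ surjects onto $\bW$, we may take them to be $s_{\alpha,j}$ and $s_{\alpha,j'}$. Their product lies in $G$, so $2(j-j')\in\alpha(\Lambda)$. By Lemma \ref{lem:roots}(1) we also have $I(j-j')\in\alpha(IQ^\vee)\subseteq\alpha(\Lambda)$. Hence $j-j'\in\alpha(\Lambda)$, and the two reflections are conjugate under a translation of $G$.

This completes the proof of Theorem \ref{thm:affine}.

\section{The remaining Coxeter groups}\label{sec:failure}
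In this section we show that the classification fails in all other cases. A \emph{universal} Coxeter group is a free product of groups of order $2$.

\subsection{Reflections represented by embedded arcs}
The description of Hurwitz orbits by embedded arcs is classical; see for instance \cite{Bes}. We need one consequence of it.

\begin{lem}\label{lem:arcs}
Let $F$ be the universal Coxeter group on $f_1,\dots,f_m$, and let $w$ be an entry of a tuple equivalent to $(f_1,\dots,f_m)$. Let $i<j<k<l$. In the reduced word of $w$ it cannot happen that $f_i,f_k$ are adjacent somewhere and $f_j,f_l$ are adjacent somewhere.
\end{lem}
\begin{proof}
Take a disc with $m$ marked points and a basepoint on the boundary. Join the marked points to the boundary by disjoint slits, numbered in order. A path determines a word in the $f_i$ by recording the slits that it crosses. Braids act by homeomorphisms of the marked disc. Hence $w=uf_hu^{-1}$, where $u$ is the word of an embedded arc from the basepoint to the $h$th marked point. Choose this arc in its isotopy class with as few crossings as possible.

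Cut along the slits. We obtain a disc in which each slit gives one boundary segment, with the marked point in its middle, and the arc becomes a family of disjoint chords. Suppose that some chord has both ends on one segment, and take an innermost such chord. If its ends lie on the same side of the slit, or if one of them is the marked point, an isotopy removes crossings. Otherwise both ends come from the crossing nearest to the marked point, and the chord closes up to a loop. Both cases are impossible.

So the word $uf_hu^{-1}$ is reduced, and any two adjacent letters in it come from a chord joining the corresponding segments. A chord joining the segments $i$ and $k$ would cross a chord joining $j$ and $l$.
\end{proof}

\subsection{Two similar and inequivalent tuples}
\begin{prop}\label{prop:example}
Let $U$ be the universal Coxeter group on $b,c,d,e$, and let $a=dcecd$. The tuples
\[
\ux=(aba,\ bab,\ e,\ d,\ c),\qquad \uy=(ababa,\ b,\ e,\ d,\ c)
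\]
are generating and similar, but not equivalent.
\end{prop}
\begin{proof}
Both products equal $(ab)^3edc$. The last three entries generate a subgroup $U_1$ containing $a$, so both tuples generate $U$. In both tuples, one of the first two entries is conjugate to $a$ and the other to $b$. Thus they are similar.

Let $D=\gen{a,b}$, so that $U=D*_{\gen{a}}U_1$. The subgroup $D_0=\gen{aba,bab}$ is infinite dihedral of index $3$ in $D$, and contains neither $a$ nor $b$. Let $F$ be the universal Coxeter group on $f_1,\dots,f_5$, and let $\varphi\colon F\to U$ send $f_i$ to the $i$th entry of $\ux$. Then $F=F_0*F_1$, where $\varphi$ maps $F_0=\gen{f_1,f_2}$ isomorphically onto $D_0$, and $F_1=\gen{f_3,f_4,f_5}$ isomorphically onto $U_1$.

Suppose that $\ux\sim\uy$. Applying the same moves to $(f_1,\dots,f_5)$ gives an entry $w\in F$ with $\varphi(w)=b$. Write $w$ as an alternating product of non-trivial elements of $F_0$ and $F_1$. There are at least two factors, because $b\notin D_0\cup U_1$. Since $b\in D$, the normal form theorem for amalgamated products shows that some factor is mapped into $\gen{a}$. This factor must be $f_4f_5f_3f_5f_4$.

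In the reduced word of $w$, the letters $f_3$ and $f_5$ are therefore adjacent, and $f_4$ is adjacent to $f_1$ or $f_2$. This contradicts Lemma \ref{lem:arcs}.
\end{proof}

\begin{thm}\label{thm:failure}
If some irreducible component of $W$ is neither finite nor affine, then $W$ has two similar tuples of length $5$ that are not equivalent.
\end{thm}
\begin{proof}
By a theorem of Edgar \cite{Edg}, an irreducible Coxeter group of finite rank which is neither finite nor affine contains reflections $u_1,u_2,u_3$ generating a universal Coxeter group of rank $3$. The reflections $u_1$, $u_2$, $u_3u_1u_3$, $u_3u_2u_3$ then generate a universal Coxeter group of rank $4$. Similarity and equivalence only involve the subgroup generated by a tuple, so Proposition \ref{prop:example} applies.
\end{proof}

\part{The geodesic PMQ of a Coxeter group}

\section{The enveloping group and the completion}\label{sec:geo}
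In this section we prove Theorem \ref{thm:C}. Let $\approx$ be the equivalence relation on tuples generated by standard moves and by one further move: a reduced block of consecutive entries may be replaced by any reduced tuple with the same product.

Sending $w\in W$ to the class of a reduced tuple with product $w$ respects the defining relations of $\widehat{W\geo}$. The resulting map is inverse to $(t_1,\dots,t_m)\mapsto[t_1]\cdots[t_m]$. We thus identify $\widehat{W\geo}$ with the monoid of tuples up to $\approx$.

\begin{lem}\label{lem:dihedral}
If $s,t\in T$ do not commute, then $(t,z_s)\approx(t,z_{sts})$.
\end{lem}
\begin{proof}
Let $u=sts$. Then $ts=t'u$ for a reflection $t'\in\gen{s,t}$, and $t'\cdot usu=tu\ne1$. A pair of reflections with non-trivial product is reduced. So
\[
(t,s,s)\approx(t',u,s)\sim(t',usu,u)\approx(t,u,u).\qedhere
\]
\end{proof}

\subsection{The enveloping group}
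The next proof follows the one given for $\fS_d$ in \cite[Lemma 7.2]{Bia}. For the corresponding computation of $\cG(\cT_W)$, see \cite{Aki}.

\begin{prop}\label{prop:envelope}
Let $W\ne1$ be an irreducible Coxeter group. The homomorphism $\cG(W\geo)\to\Z\times W$ given by $[w]\mapsto(N(w),w)$ is injective. Its image consists of the pairs $(r,w)$ with $r\equiv N(w)\pmod2$.
\end{prop}
\begin{proof}
The group is generated by the $[t]$ with $t\in T$, and hence by the $[s]$ with $s\in S$. Each $[t]^2$ is central, so it only depends on the conjugacy class of $t$. By Lemma \ref{lem:dihedral}, $[s]^2=[t]^2$ whenever $s,t\in S$ do not commute. As the Coxeter diagram is connected, all $[t]^2$ equal one element $\zeta$.

Modulo $\zeta$ the generators $[s]$ are involutions. If $s,t\in S$ and $st$ has finite order $k\ge2$, then the conjugation relations give $([s][t])^{k-1}[s]=[(st)^{k-1}s]=[t]$ in this quotient. So the Coxeter relations hold, and $\cG(W\geo)/\gen{\zeta}\to W$ is an isomorphism. Both claims follow, since $\zeta$ is sent to $(2,1)$.
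\end{proof}

\subsection{The completion}
Let $W$ be finite. For a tuple $\ux$, let $P(\ux)$ be the parabolic subgroup fixing pointwise the intersection of the mirrors of its entries. Let $P_1,\dots,P_h$ be its irreducible components, and let $r_j$ be the number of entries in $P_j$.

\begin{prop}\label{prop:completion}
The assignment $\ux\mapsto(\omega(\ux);P_1,\dots,P_h;r_1,\dots,r_h)$ is a bijection from $\widehat{W\geo}$ to the set of sequences satisfying conditions (1)--(3) of Theorem \ref{thm:C}.
\end{prop}
\begin{proof}
By Carter's lemma, the mirrors of a reduced tuple with product $w$ intersect in $\Fix(w)$. If $w\in P(\ux)$, such a tuple has exactly $N(w_j)$ entries in $P_j$, where $w_j$ is the component of $w$. So the assignment is constant on $\approx$-classes.

\emph{The image.} Conditions (1) and (3) clearly hold. By Theorem \ref{thm:quoted}(a), the entries in $P_j$ are equivalent to a reduced tuple of length $N(g_j)$ followed by pairs. Their roots span a space of dimension $\rk(P_j)$, so there are at least $\rk(P_j)-N(g_j)$ pairs. This is condition (2).

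Conversely, suppose given a sequence satisfying (1)--(3). After conjugation we have $P=W_K$, and the smallest parabolic subgroup containing $g$ is $W_J$ with $J\subseteq K$. A reduced tuple with product $g$, followed by the pairs $z_s$ for $s\in K\setminus J$, gives equality in (2). Further pairs give all larger values of the $r_j$.

\emph{Injectivity.} After sorting the entries by components, we may assume that $P(\ux)=W$ is irreducible, of rank $n$. Call a tuple \emph{spanning} if its roots span the ambient space. We show, by induction on the length, that spanning tuples with the same product $g$ and the same length are $\approx$-equivalent.

A spanning tuple $\ux$ has $n$ entries with independent roots. Moved together, they form a reduced block whose product has no non-zero fixed vector. By Carter's lemma, every reflection occurs in some reduced tuple with this product. Hence
\begin{equation}\label{eq:occurs}
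\text{for every }u\in T\text{ there is a tuple $\ux'$ with }\ux\approx(\ux',u).
\end{equation}
By Lemma \ref{lem:moves}(2), the $\approx$-class of $(\ux,z_v)$ therefore only depends on $\ux$ and on the conjugacy class of $v$. By \eqref{eq:occurs}, Lemma \ref{lem:dihedral} and the connectedness of the Coxeter diagram, it does not depend on $v$ at all.

Suppose that $\Fix(g)=0$. By Theorem \ref{thm:quoted}(a), $\ux\sim(\ur,z_{v_1},\dots,z_{v_j})$ with $\ur$ reduced and spanning. By the previous paragraph, the $\approx$-class of $\ux$ only depends on $g$ and $j$.

Suppose that $\Fix(g)\ne0$. Choose a reflection $u$ whose mirror does not contain $\Fix(g)$, and write $\ux\approx(\ux',u)$ as in \eqref{eq:occurs}. We claim that $\ux'$ is spanning. Otherwise all entries of $\ux'$ fix a vector $p$ with $up\ne p$. Then $gup=p$, so the root of $u$ is parallel to $p-g^{-1}p$, which is orthogonal to $\Fix(g)$. This contradicts the choice of $u$. The same $u$ can be used for any other spanning tuple with product $g$, and we conclude by induction.
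\end{proof}

The PMQ structure can be read off from tuples. Conjugation by $(g;\dots)$ conjugates the group element and the subgroups by $g$, and keeps the weights. In a product the group elements are multiplied, and the parabolic subgroup is the smallest one containing the two given ones. The weight of each of its components is the sum of the weights of the given components contained in it.

\end{document}
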